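\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\begin{document}

\title[A short proof for ordered uniform matchings]{A short proof of the Erd\H{o}s--Szekeres type theorem for ordered uniform matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two edges of an ordered $r$-uniform matching can be interlaced in $\frac12\binom{2r}{r}$ ways, known as patterns. A $P$-clique is a matching in which all pairs of edges form the pattern $P$. Dudek, Grytczuk, and Ruci\'nski proved an Erd\H{o}s--Szekeres type theorem which bounds the size of a matching in terms of the sizes of its largest cliques.

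We give a short, self-contained proof of both parts of their theorem, with the original constants. It rests on one lemma: an extremal pair of edges determines a transitive relation on the whole matching. There is no induction on $r$, and neither the case $r=2$ nor the Erd\H{o}s--Szekeres theorem is used. The same lemma also identifies the patterns which admit arbitrarily large cliques.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matchings, patterns, and cliques}
Fix $r\ge2$. An \emph{ordered $r$-uniform matching}, or an \emph{$r$-matching}, is a finite nonempty family $M$ of pairwise disjoint $r$-element subsets of a linearly ordered set. These subsets are the \emph{edges} of $M$, and their number $|M|$ is the \emph{size} of $M$. If we give each edge its own letter and read the vertices from left to right, then $M$ turns into a word. For example, $\{\{1,2,4\},\{3,5,6\}\}$ becomes $AABABB$.

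The word obtained from a pair of edges, with $A$ given to the edge which starts first, is the \emph{pattern} formed by this pair. A matching is a \emph{$P$-clique} if all its pairs of edges form the pattern $P$. As in \cite{DGR}, a single edge counts as a $P$-clique for every $P$. We write $L_P(M)$ for the largest size of a $P$-clique contained in $M$.

A pattern $P$ is \emph{collectable} if there are arbitrarily large $P$-cliques, and a matching is \emph{clean} if only collectable patterns occur in it. If the last maximal run of equal letters in a collectable pattern $P$ has length $u$, then the \emph{maturity} of $P$ is $m(P)=\max\{u-2,0\}$. We set
\[
\gamma_r=\sum_{P\text{ collectable}}m(P).
\]
There are $3^{r-1}$ collectable patterns and $\gamma_r=(3^{r-2}-1)/2$. These two counts come from \cite{DGR} and are recovered in Section~\ref{sec:proof}.

\subsection{Erd\H{o}s--Szekeres type results for ordered matchings}
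Erd\H{o}s and Szekeres \cite{ES} showed that a sequence of more than $ab$ distinct numbers has an increasing subsequence of length $a+1$ or a decreasing one of length $b+1$. The counterpart for $2$-matchings is the inequality
\[
|M|\le L_{AABB}(M)\,L_{ABBA}(M)\,L_{ABAB}(M)
\]
of Dudek, Grytczuk, and Ruci\'nski \cite{DGR2}. Its diagonal case appeared earlier in a paper of Huynh, Joos, and Wollan \cite[Lemma 21]{HJW}. Our subject is the following extension to all $r$, which is the main result of \cite{DGR}.

\begin{theorem}[{\cite[Theorem 1.3]{DGR}}]\label{thm:DGR}
Let $r\ge2$, list the collectable patterns as $P_1,\dots,P_{3^{r-1}}$, and let $a_1,\dots,a_{3^{r-1}}$ be positive integers. Let $M$ be an $r$-matching of size $n\ge\prod_{i=1}^{3^{r-1}}a_i+1$.
\begin{itemize}
\item[(a)] For some $i$, $M$ contains a $P_i$-clique of size greater than $a_i2^{-m(P_i)}$.
\item[(b)] If $M$ is clean, then for some $i$ it contains a $P_i$-clique of size at least $a_i+1$.
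\end{itemize}
\end{theorem}

The proof in \cite{DGR} is an induction on $r$, carried out for a version of the statement with real parameters. Every step invokes the case $r=2$, which in turn is derived from the Erd\H{o}s--Szekeres theorem. The induction is prepared by a characterization of collectable patterns, a description of all ways to glue a $2$-pattern to a collectable $(r-1)$-pattern, and a thinning argument for the cases in which the gluing is ambiguous.

Two later papers improve the order of magnitude. Anastos, Jin, Kwan, and Sudakov \cite{AJKS} divided the patterns into classes with a poset-like structure and found, in every $r$-matching of size $n$, a clique of size at least $\frac1{r-1}n^{1/((r+1)2^{r-2})}$. Sauermann and Zakharov \cite{SZ} reached the optimal exponent $1/(2^r-1)$. They pass to increasingly partite sub-matchings, using a multidimensional Erd\H{o}s--Szekeres theorem and the Caro--Wei bound. Their off-diagonal estimate \cite[Theorem 1.2]{SZ} implies that
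\begin{equation}\label{eq:SZ}
|M|\le 2^{r-1}(r-1)!\prod_{P\text{ collectable}}L_P(M),
\end{equation}
and it is much stronger than part (a) for $r\ge5$. It does not, however, contain part (b), or part (a) for $r\le4$. Indeed, when all the clique numbers are $1$, it gives $|M|\le2,8,48$ for $r=2,3,4$, whereas part (a) gives $|M|\le1,2,16$.

\subsection{Extremal pairs and the main result}
We obtain both parts of Theorem~\ref{thm:DGR} at once from the following inequality. Let $\nu(M)$ denote the number of non-collectable patterns occurring in $M$.

\begin{theorem}\label{thm:main}
For $r\ge2$, every $r$-matching $M$ satisfies
\[
|M|\le2^{\min\{\gamma_r,\,\nu(M)\}}\prod_{P\text{ collectable}}L_P(M).
\]
\end{theorem}

If every pattern defined a transitive relation on the edges, then a product bound would follow by labeling edges with the lengths of longest chains, as in the arguments of Seidenberg \cite{Sei} and Mirsky \cite{Mir}. Transitivity fails already for $r=2$: in $ABACBC$, the edge $B$ crosses both $A$ and $C$, but $A$ and $C$ do not cross. Here it fails because $A$ and $C$ are \emph{farther apart} than a crossing pair. We therefore start with a pair of edges which are as far apart as possible, and show that the pairs of the same type do form a transitive relation (Lemma~\ref{lem:key}). The labeling argument removes this type, and we repeat.

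The general plan of removing classes of patterns one at a time by a chain--antichain argument is not new. It underlies the poset partitioning method of \cite{AJKS} and the proof of \cite[Theorem 2.1]{SZ}. Our contribution is the choice of the classes and of their order. With this choice, transitivity takes a few lines to check, and the loss is precisely the one allowed by Theorem~\ref{thm:DGR}. The proof relies on no outside results.

\subsection{Corollaries}
First we deduce the theorem of Dudek, Grytczuk, and Ruci\'nski.

\begin{proof}[Proof of Theorem~\ref{thm:DGR}]
If (a) fails, then $2^{m(P_i)}L_{P_i}(M)\le a_i$ for all $i$. If (b) fails, then $\nu(M)=0$ and $L_{P_i}(M)\le a_i$ for all $i$. In either case Theorem~\ref{thm:main} gives $n\le\prod_ia_i$, a contradiction.
\end{proof}

Every pattern $P$ occurring in $M$ has $L_P(M)\ge2$. Hence the constant disappears once the non-collectable patterns are admitted into the product.

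\begin{cor}
Every $r$-matching $M$ satisfies $|M|\le\prod_PL_P(M)$, where $P$ ranges over all $\frac12\binom{2r}r$ patterns. \qed
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We define the type of a pair of edges, prove the transitivity lemma, and then remove the types one by one.

\subsection{Codes and types}
Write $e_1<\dots<e_r$ for the vertices of an edge $e$. Given two edges $e,f$ and $1\le j\le r$, scan $e\cup f$ from left to right and stop as soon as $j$ vertices of one edge have been seen. The \emph{lead} $d_j(e,f)$ is the number of vertices of $e$ seen by then, minus the number of vertices of $f$ seen by then. Thus $d_j(f,e)=-d_j(e,f)$ and $1\le|d_j(e,f)|\le j$. Moreover, for $1\le t\le j$,
\begin{equation}\label{eq:lead}
d_j(e,f)\ge t\quad\Longleftrightarrow\quad e_j<f_{j-t+1}.
\end{equation}
The \emph{code} of a pair $e,f$, named so that $e_1<f_1$, is the sequence $(d_1(e,f),\dots,d_r(e,f))$. It begins with $1$ and depends only on the pattern of the pair. (Up to a shift, this is a signed form of the area sequence of a Dyck path; see \cite{Hag}.)

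A \emph{staircase} is a sequence $(1,2,\dots,t)$ or $(-1,-2,\dots,-t)$ with $t\ge1$. A concatenation of staircases which begins with $1$ is called \emph{regular}. The \emph{type} of a pair is the longest regular prefix of its code. A type is \emph{full} if it has length $r$, and \emph{short} otherwise. For example, $ABBBAA$ has the regular code $(1,-1,-2)$, so its type is full. The pattern $AABABB$ has code $(1,2,2)$ and the short type $(1,2)$.

Following \cite{DGR}, we call a pattern \emph{splittable} if it is a concatenation of blocks of the form $A^tB^t$ or $B^tA^t$, where $t\ge1$ may vary from block to block.

\begin{prop}\label{prop:codes}
Codes have the following properties.
\begin{itemize}
\item[(i)] Distinct patterns have distinct codes. The codes of the splittable patterns are exactly the regular sequences of length $r$.
\item[(ii)] If a pair has code $(d_1,\dots,d_r)$ and its type has length $j<r$, then $d_{j+1}$ has the same sign as $d_j$, and $2\le|d_{j+1}|\le|d_j|$.
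\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eq:lead}, for all $i\le j$ the code tells whether $e_j<f_i$ and whether $f_j<e_i$, so it determines the pattern. In a splittable pattern, each block is preceded by equally many $A$'s and $B$'s. Hence a block $A^tB^t$ contributes $(1,\dots,t)$ to the code, and a block $B^tA^t$ contributes $(-1,\dots,-t)$.

(ii) We have $d_{j+1}\ne\pm1$, as such an entry would start a new staircase. If $d_{j+1}=s\ge2$, then $e_j<e_{j+1}<f_{j-s+2}$, and so $d_j\ge s-1$ by \eqref{eq:lead}. Equality is impossible, as then $d_{j+1}$ would prolong the last staircase. Thus $d_j\ge s$. If $d_{j+1}\le-2$, interchange $e$ and $f$ in this argument.
\end{proof}

\subsection{The extremal type}
A pair of edges of a matching $N$ is \emph{extremal} if its vector $(|d_1|,\dots,|d_r|)$ is lexicographically largest among all pairs of edges of $N$.

\begin{lemma}\label{lem:key}
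Let $T$ be the type of an extremal pair of $N$. For $e,f\in N$, write $e\to f$ if $e_1<f_1$ and the pair $e,f$ has type $T$.
\begin{itemize}
\item[(i)] If $T$ is full, then $e\to f\to g$ implies $e\to g$.
\item[(ii)] If $T$ is short, then there are no edges with $e\to f\to g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(c_1,\dots,c_r)$ be the code of the extremal pair, let $T=(c_1,\dots,c_j)$, and suppose that $e\to f\to g$. Fix $k\le j$. If $c_k=t>0$, then \eqref{eq:lead} gives
\[
e_k<f_k<g_{k-t+1},
\]
so $d_k(e,g)\ge c_k$. If $c_k<0$, the same argument applied to $g,f,e$ gives $d_k(e,g)\le c_k$. By extremality, none of these $j$ inequalities is strict. Hence the code of $e,g$ begins with $T$, which proves (i).

Now let $j<r$. If $c_j=t>0$, then $d_{j+1}(e,f)\ge2$ by Proposition~\ref{prop:codes}(ii). Thus \eqref{eq:lead} gives
\[
e_{j+1}<f_j<g_{j-t+1},
\]
so $d_{j+1}(e,g)\ge t+1$. If $c_j<0$, we again argue with $g,f,e$. In both cases
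\[
|d_{j+1}(e,g)|>|c_j|\ge|c_{j+1}|,
\]
where the last inequality is Proposition~\ref{prop:codes}(ii) for the extremal pair. This contradicts extremality and proves (ii).
\end{proof}

Part (ii) plays the role of the observation in \cite[Proposition 2.4]{DGR} that a defect can be repaired by skipping every other edge. It also yields the characterization of collectable patterns, which has a separate proof in \cite[Proposition 2.1]{DGR}.

\begin{cor}\label{cor:coll}
The collectable patterns are exactly the splittable ones.
\end{cor}

\begin{proof}
If $P$ is splittable, substitute $A_1^t\cdots A_k^t$ for each block $A^tB^t$ and $A_k^t\cdots A_1^t$ for each block $B^tA^t$. The result is a $P$-clique of size $k$. If $P$ is not splittable, then its type is short, and a $P$-clique $N$ of size three would violate Lemma~\ref{lem:key}(ii).
\end{proof}

So the full types are exactly the codes of the collectable patterns. There are $3^{r-1}$ of them, since a regular sequence can be continued in three ways: by $1$, by $-1$, or by the next step of its last staircase.

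\subsection{Removing the types}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h_T=L_P(M)$ if $T$ is the code of a collectable pattern $P$, and $h_T=2$ if $T$ is a short type. We claim that every nonempty $N\subseteq M$ satisfies
\begin{equation}\label{eq:prod}
|N|\le\prod_{T\text{ occurs in }N}h_T.
\end{equation}
We use induction on $|N|$, the case $|N|=1$ being trivial. For $|N|\ge2$, take $T$ and $\to$ as in Lemma~\ref{lem:key}. Label each $f\in N$ with the largest number of terms in a sequence $e\to\dots\to f$, where $f$ alone is a sequence with one term. By the lemma, such a sequence is a $P$-clique if $T$ is the code of $P$, and it has at most two terms if $T$ is short. So the labels lie in $\{1,\dots,h_T\}$, and some label is shared by a set $N'$ of at least $|N|/h_T$ edges. If $e\to f$, then $f$ has a larger label than $e$. Hence $T$ does not occur in $N'$, and in particular $N'\ne N$. The induction hypothesis for $N'$ now gives \eqref{eq:prod}.

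By \eqref{eq:prod} with $N=M$, it remains to show that at most $\min\{\gamma_r,\nu(M)\}$ short types occur in $M$. The bound $\nu(M)$ holds because short types come only from non-collectable patterns. For the other bound, note that by Proposition~\ref{prop:codes}(ii) the last staircase of a short type has length at least $2$. Prolong this staircase until the whole sequence has length $r$. We obtain the code of a collectable pattern $P$ whose last block is $A^uB^u$ or $B^uA^u$ for some $u\ge3$. The short type is recovered from $P$ by cutting the last staircase down to one of the lengths $2,\dots,u-1$. So at most $u-2=m(P)$ short types lead to $P$, and there are at most $\gamma_r$ in total.
\end{proof}

The last paragraph also explains the maturities: $\gamma_r$ is the number of regular sequences of length less than $r$ whose last staircase has length at least $2$. Counting these by their length gives $\gamma_r=\sum_{j=2}^{r-1}3^{j-2}=(3^{r-2}-1)/2$.

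\section{Final remarks}

\subsection{Optimality}
When the clique numbers are large, a product over all collectable patterns is wasteful for $r\ge3$, and the correct order of magnitude is the one found in \cite{SZ}. The constant in front of the product matters when the clique numbers are small. Let $C_r$ be the least number such that
\[
|M|\le C_r\prod_{P\text{ collectable}}L_P(M)
\]
for all $r$-matchings $M$. Then
\begin{equation}\label{eq:Cr}
2^{\lfloor r/3\rfloor}\le C_r\le\min\{2^{\gamma_r},\,2^{r-1}(r-1)!\}.
\end{equation}

The upper bounds are Theorem~\ref{thm:main} and \eqref{eq:SZ}. For the lower bound, let $k=\lfloor r/3\rfloor$ and take $\{0,1\}^k$ as the alphabet. For $1\le i\le k$, let the word $X_i$ list the letters with $i$-th coordinate $0$, let $Y_i$ list the other letters, and put $W_i=X_iX_iY_iX_iY_iY_i$. The word $W_1\cdots W_k$, followed by $r-3k$ listings of the whole alphabet, represents an $r$-matching $M$ of size $2^k$. Any two letters differ in some coordinate, so the code of every pair of edges contains a segment $(1,2,2)$ or $(-1,-2,-2)$. No such code is regular, and hence $L_P(M)=1$ for all collectable $P$.

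\subsection{An open question}
By \eqref{eq:Cr}, we have $C_2=1$ and $C_3=2$, while for large $r$ the growth of $C_r$ lies between exponential and factorial.

\begin{prob}
Is there an absolute constant $K$ such that $C_r\le K^r$ for all $r\ge2$?
\end{prob}

\end{document}
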